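\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{eg}[defn]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\numberwithin{equation}{section}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\begin{document}
\title{Failure of ball proximinality for $M$-ideals of compact operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the published theorem that $\K(X)$ is ball proximinal in $\B(X)$ whenever it is an $M$-ideal, and we give its optimal replacement. A best approximation to $T$ from the unit ball of $\K(X)$ always exists if $\|T\|<1+\|T\|_e$. On $\ell_p$, $1<p<\infty$, $p\ne2$, a generic operator with $\|T\|>1+\|T\|_e$ has none. This failure occurs in every subspace of an $\ell_p$-sum of finite dimensional spaces, under every equivalent norm for which $\K(X)$ is an $M$-ideal. We also show that a smooth, strictly convex, separable reflexive real space for which $\K(X)$ is a ball proximinal $M$-ideal must be asymptotically Hilbertian. In the positive direction, the theorem holds for subspaces of $c_0$.
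\end{abstract}
\maketitle

\section{Introduction}
On many classical Banach spaces, every bounded operator has a nearest compact operator. This article asks whether a nearest one still exists when the approximant is required to be a contraction.

Banach spaces are real or complex unless stated otherwise, and $X$ is always infinite dimensional. We write $B_X$ for the closed unit ball, $\B(X)$ and $\K(X)$ for the bounded and the compact operators, and $\|T\|_e=d(T,\K(X))$. The operator $z\mapsto x^*(z)y$ is denoted by $x^*\otimes y$, and $p'$ is the exponent conjugate to $p$.

\begin{defn}
A subset $C$ of a Banach space $E$ is \emph{proximinal} if every $x\in E$ has a nearest point in $C$, called a \emph{best approximation}. A closed subspace $J$ is \emph{ball proximinal} if $B_J$ is proximinal in $E$ (see \cite{BLR}).
\end{defn}

\begin{defn}[\cite{HWW}]
A closed subspace $J$ of $E$ is an \emph{$M$-ideal} if $E^*=J^\perp\oplus_1V$ for some subspace $V$. A space which is an $M$-ideal in its bidual is \emph{$M$-embedded}.
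\end{defn}

$M$-ideals are proximinal, but Jayanarayanan and Paul \cite{JP} showed that they need not be ball proximinal. Jayanarayanan and Siju \cite{JS} proved that $\K(X)$ is ball proximinal when $X$ is a Hilbert space or $\ell_1$, and they studied the Hilbert case further in \cite{JS2}. The main theorem of \cite{JS} asserts that $\K(X)$ is ball proximinal whenever it is an $M$-ideal in $\B(X)$. A companion theorem asserts that $M$-embedded spaces are ball proximinal in their biduals.

Both assertions turn out to be false. In the arXiv version of \cite{JS}, whose numbering we use, the gap is at the end of Case~2 in the proof of Theorem~3.3. A coefficient is evaluated there as $\lambda tb-(1-\lambda)/\|T\|=0$, whereas it equals $\lambda tb+(1-\lambda)/\|T\|$. The results of \cite{JS} on Hilbert spaces and $\ell_1$ are unaffected, and its distance formula is correct.

Our main tools come from the work of Kalton \cite{K} and of Kalton and Werner \cite{KW}.

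\begin{defn}
$X$ has \emph{property $(M)$} if $\limsup\|u+h_n\|$ depends only on $\|u\|$, for each weakly null sequence $(h_n)$. It has \emph{property $(m_p)$} if $\limsup\|u+h_n\|^p=\|u\|^p+\limsup\|h_n\|^p$ for all such sequences.
\end{defn}

We use the following facts about a separable space $X$.
\begin{itemize}
\item[(K1)] $\K(X)$ is an $M$-ideal in $\B(X)$ if and only if $X$ has $(M)$ and there are compact operators $K_n$ with $K_n\to I$ and $K_n^*\to I$ strongly and $\|I-2K_n\|\to1$ \cite[Theorem~2.4]{K}.
\item[(K2)] If $X$ has $(M)$, $\|S\|\le1$, $\|u\|\le\|u'\|$ and $h_n\to0$ weakly, then $\limsup\|u+Sh_n\|\le\limsup\|u'+h_n\|$ \cite[Lemma~2.2]{K}.
\item[(K3)] Let $X$ be reflexive. If $X$ has $(m_p)$, $1<p<\infty$, then $X^*$ has $(m_{p'})$. If $X$ has $(M)$, then $X^*$ has the Kadec--Klee property: weak and norm convergence agree on its unit sphere \cite{KW}.
\end{itemize}

In Section~\ref{s2}, we record what is true for every $M$-ideal and prove ball proximinality for subspaces of $c_0$. We then give an elementary counterexample on a renorming of $c_0$.

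In Section~\ref{s3}, we prove the main result, Theorem~\ref{main}. For $\ell_p$-like spaces with $p\neq2$, best approximations generically fail to exist throughout the region left open by Section~\ref{s2}. In particular $\K(\ell_p)$, $1\le p<\infty$, is ball proximinal only for $p=1,2$. Theorems~\ref{two} and~\ref{smooth} show that, in two large classes of reflexive spaces, ball proximinality forces asymptotically Hilbertian structure.

\section{Ball proximinality of $M$-ideals and of compact operators on subspaces of $c_0$}\label{s2}

Let $J$ be a subspace of $E$. We say that $x\in E$ \emph{splits} if $\|y\|+\|x-y\|=\|x\|$ for some non-zero $y\in J$. This property is invariant under positive scaling. For operators, $J$ is always $\K(X)$.

The next theorem follows from standard intersection properties of balls, and we claim no novelty for it. Compare Yost's $1\frac12$-ball property \cite{Y} and the criteria in \cite{IL,LZZ}.

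\begin{thm}\label{gen}
Let $J$ be an $M$-ideal in $E$ and let $x\in E$.
\begin{enumerate}
\item $d(x,B_J)=\max\{\|x\|-1,d(x,J)\}$.
\item If $\|x\|<1+d(x,J)$, this distance is attained.
\item If $\|x\|\ge1+d(x,J)$ and the distance is attained, then $x$ splits.
\item $J$ is ball proximinal if and only if every $x$ with $\|x\|>d(x,J)$ splits.
\end{enumerate}
\end{thm}
\begin{proof}
The subspace $J$ is proximinal. Moreover, two closed balls which both meet $J$, and whose intersection has non-empty interior, have a common point in $J$ \cite[Proposition~II.1.1 and Theorem~I.2.2]{HWW}. Hence $B_J$ meets the closed ball of radius $r>0$ about $x$ whenever $r\ge d(x,J)$ and $r>\|x\|-1$. This gives (1) and (2), the case $x\in J$ being trivial.

In (3), a best approximation $y$ satisfies $\|x-y\|=\|x\|-1$, which forces $\|y\|=1$. Applying (3) to $x/(\|x\|-d(x,J))$ gives the necessity in (4).

For sufficiency, let $\|x\|\ge1+d(x,J)$ and put $x_0=x$. Among the $y\in J$ with $\|y\|+\|x_k-y\|=\|x_k\|$, choose $y_k$ whose norm is at least half the supremum, and put $x_{k+1}=x_k-y_k$. Then $y=\sum y_k$ converges absolutely and
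\[
\|x_k\|=\sum_{j\ge k}\|y_j\|+\|x-y\|.
\]
If some $u\ne0$ split $x-y$, it would split every $x_k$, contradicting $y_k\to0$. So $\|x-y\|=d(x,J)$ and $\|y\|=\|x\|-d(x,J)\ge1$. Then $y/\|y\|$ is within $\|x\|-1$ of $x$.
\end{proof}

\begin{thm}\label{c0}
Let $X$ be a closed subspace of $c_0$, with the supremum norm, such that $\K(X)$ is an $M$-ideal in $\B(X)$. Then $\K(X)$ is ball proximinal.
\end{thm}
\begin{proof}
Let $\|T\|_e<\|T\|=1$ and put $\phi_n=T^*(e_n^*|_X)$. Since $\limsup\|\phi_n\|\le\|T\|_e$, there are $0<r<1$ and $N$ with $\|\phi_n\|\le r$ for $n>N$. Choose a finite rank operator $P$ with $P^*\phi_n=\phi_n$ for $n\le N$. With $K_j$ as in (K1), put $R=K_j+P(I-K_j)$. Then $R$ is compact, $R^*\phi_n=\phi_n$ for $n\le N$, and $\|R\|\le1/r$ if $j$ is large.

Let $\lambda=(1-r)/2$ and $K=\lambda TR$. Computing norms coordinate by coordinate gives $\|K\|\le\lambda$ and $\|T-K\|\le\max\{1-\lambda,r+\lambda\}=1-\lambda$. Thus $T$ splits, and Theorem~\ref{gen}(4) applies.
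\end{proof}

Theorem~\ref{c0} does not survive renorming. The obstruction in the next example is the rigidity of extreme points, already observed in \cite[Theorem~2.2]{JS}.

\begin{eg}\label{ex}
Let $X$ be the space of null sequences $(x_n)_{n\ge0}$ with the norm
\[
\|x\|=\sup_{n\ge1}\max\{|x_n|,\ |x_0|+2^{-n}|x_n|\},
\]
and let $Tx=(x_0,\frac12x_2,\frac12x_3,\dots)$. Then $\K(X)$ is an $M$-ideal in $\B(X)$, but $2T$ has no best approximation from $B_{\K(X)}$.
\end{eg}
\begin{proof}
The unit vector basis is shrinking and $1$-unconditional. Also $\limsup\|x+h_n\|=\max\{\|x\|,\limsup\|h_n\|_\infty\}$ for weakly null $(h_n)$. So (K1) applies. Clearly $\|T\|=1$ and $\|T\|_e\le\|T-e_0^*\otimes e_0\|\le\frac12$. By Theorem~\ref{gen}(3), it suffices to show that $T$ does not split.

Put $f_n^\pm=e_0^*\pm2^{-n}e_n^*$. Near the point $(1-2^{-n-1})e_0\pm\frac12e_n$, the norm equals $|x_0|+2^{-n}|x_n|$. Hence $f_n^\pm$ is the only norming functional of that point, and is an extreme point of $B_{X^*}$. Moreover $T^*f_n^\pm=f_{n+1}^\pm$.

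If $\|K\|+\|T-K\|=1$, extremality gives $K^*f_n^\pm=\|K\|f_{n+1}^\pm$. Subtracting, we get $K^*e_n^*=\frac12\|K\|e_{n+1}^*$ for all $n\ge1$. So $K$ is compact only if $K=0$.
\end{proof}

\section{Ball proximinality of $M$-ideals of compact operators on reflexive spaces}\label{s3}

In this section $X$ is separable and reflexive, and $\K(X)$ is an $M$-ideal in $\B(X)$. The map $T\mapsto T^*$ is an isometry of $\B(X)$ onto $\B(X^*)$ which preserves compactness, so $X^*$ satisfies the same assumptions. Note that $\K(X)$ is separable.

Fix a free ultrafilter on $\mathbb N$. Limits of bounded sequences are taken along it, and ``most $n$'' refers to it. Put $\|(z_n)\|=\lim\|z_n\|$, and identify sequences at distance zero. Let $W$ be the space of bounded sequences in $X$ with weak limit $0$. Every bounded sequence is then $z+h$ with $z\in X$ and $h\in W$. Operators act termwise, and compact operators vanish on $W$. Define $W_*$ in the same way from $X^*$, with the pairing $\langle g,h\rangle=\lim g_n(h_n)$.

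By separability, we can always pass to a subsequence on which countably many given limits, weak or numerical, are ordinary limits. Thus (K2) gives
\begin{equation}\label{M}
\|u+Sh\|\le\|u'+h\|\qquad(\|u\|\le\|u'\|,\ \|S\|_e\le1,\ h\in W).
\end{equation}
In particular,
\[
m(h)=\|x+h\|-1\qquad(\|x\|=1)
\]
does not depend on $x$. It is non-negative, even, convex and $1$-Lipschitz on $W$. Let $m_*$ be the corresponding function on $W_*$.

If $\|S\|\le1$, $\|S\|_e\le c$ with $0<c<1$, and $\|z+h\|\le1$, then \eqref{M} gives
\begin{equation}\label{att}
\|Sz+Sh\|\le(1-c)\|Sz\|+c\|Sz+Sh/c\|\le(1-c)\|Sz\|+c.
\end{equation}
Hence an operator $S$ with $\|S\|_e<\|S\|$ attains its norm at the weak limit of any maximizing sequence.

We say that $X$ has \emph{exponent} $p\in(1,\infty)$ if, for some $A\geq1$,
\begin{equation}\label{low}
m(h)\ge\|h\|^p/A\quad\text{and}\quad m_*(g)\ge\|g\|^{p'}/A\qquad(\|h\|,\|g\|\le1).
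\end{equation}
The iteration in the following proof goes back to \cite{K}.

\begin{lem}\label{exp}
If $X$ is isomorphic to a subspace of an $\ell_p$-sum of finite dimensional spaces, $1<p<\infty$, then $X$ has exponent $p$.
\end{lem}
\begin{proof}
There is a norm with $(m_p)$ such that $|\cdot|\le\|\cdot\|\le d|\cdot|$. Let $0<\|h\|=t\le1$, fix a unit vector $x$, and put $N(a)=\|ax+h\|$ for $a\geq 0$. The $k$-th iterate of $N$ satisfies
\[
N^k(1)=\lim_{n_1}\cdots\lim_{n_k}\|x+h_{n_1}+\dots+h_{n_k}\|\ge k^{1/p}t/d.
\]
Since $N(a)-a$ is non-negative and non-increasing, $N^k(1)\le1+k\,m(h)$. Taking $k=\lceil(2d/t)^p\rceil$ gives $m(h)\ge t^p/(2(2d)^p)$. By (K3), the same argument applies to $X^*$ with $p'$.
\end{proof}

\begin{lem}\label{fun}
Let $\|y\|=\|y^*\|=y^*(y)=1$ and $k\in W$. There is $f=ay^*+g$, with $0\le a\le1$ and $g\in W_*$, such that $\|f\|=1$, $\re\langle f,y+k\rangle=\|y+k\|$, $\|g\|\le1$, and
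\[
m_*(g)\le1-a\le\|g\|\|k\|,\qquad m(k)\le\|g\|\|k\|.
\]
If $X$ has exponent $p$, then after enlarging $A$ we have
\begin{equation}\label{up}
m(k)\le A\|k\|^p\ \text{ for all }k,\qquad \|f-y^*\|\le A\|k\|^{p-1}\ \text{ for }\|k\|\le1.
\end{equation}
\end{lem}
\begin{proof}
Write a sequence of norming functionals of $y+k_n$ as $f_0+g$, and put $a=\|f_0\|$. By \eqref{M} in $X^*$, $f=ay^*+g$ has norm one and $\|g\|\le1$. Replacing $f_0$ by $ay^*$ does not decrease the real part of the pairing, so $1+m(k)=a+\re\langle g,k\rangle$. Also $m_*(g)\le\|ay^*+g\|-a=1-a$. This proves the first assertions. Together with \eqref{low}, they give $\|g\|\le(A\|k\|)^{p-1}$, and \eqref{up} follows.
\end{proof}

When $X$ has exponent $p$, we put
\[
D(T)=\limsup_{\beta\to0^+}\ \beta^{-p}\sup_{\substack{v,w\in W\\ \|v\|,\|w\|\le\beta}}\Big[\frac{m(v+Tw)+m(v-Tw)}2-m(v)-m(w)\Big].
\]
This number is non-negative and depends only on $T+\K(X)$.

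For $K_0\in\K(X)$, $\eta>0$ and $0<\lambda<1$, let $\A(K_0,\eta,\lambda)$ be the set of operators $S$ for which some $K\in B_{\B(X)}$ satisfies
\begin{equation}\label{cone}
\|K-K_0\|\le\eta,\qquad \big\|S-\lambda\|S\|K\big\|\le(1-\lambda)\|S\|.
\end{equation}
This set is a cone. It is closed because $B_{\B(X)}$ is compact in the weak operator topology. For each fixed $\eta$, countably many of these cones cover all operators which split.

We call $T$ \emph{peaked} if
\[
T=(1-\e)U+\e\,x^*\otimes y,\qquad 0<\e<1,\quad \|U\|=\|x\|=\|y\|=\|x^*\|=x^*(x)=1,\quad Ux=y.
\]
If $S\ne0$ attains its norm, an arbitrarily small rank one perturbation turns $S$ into a positive multiple of a peaked operator.

The next lemma is the heart of the argument. We perturb $T$ so that it almost attains its norm at several points $x+h_i$ with barycentre $x$. An operator $K$ as in \eqref{cone} must almost attain its norm at the same points, although it nearly annihilates the $h_i$. The principle that non-convexity produces several extremal points is familiar from the theory of Chebyshev sets \cite{As}.

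\begin{lem}\label{key}
Let $X$ have exponent $p$, and let $0<c<1$ and $\theta>0$. There is $\eta>0$ with the following property. If $T$ is peaked, $\|T\|_e\le c$ and $D(T)>\theta$, then for all $K_0$ and $\lambda$ there are arbitrarily small compact perturbations of $T$ outside $\A(K_0,\eta,\lambda)$.
\end{lem}
\begin{proof}
Fix $y^*$ with $\|y^*\|=y^*(y)=1$. Put $C_0=A(1-c)^{1-p}$ and $C_1=2(C_0+A+2)$. Choose $L\ge1$ such that
\begin{equation}\label{L}
(1-c)s^p/A>C_0+C_1s\qquad\text{for all }s>L.
\end{equation}
Below, $C$ denotes constants depending only on $X$ and $c$. The terms $o(\beta^p)$, as $\beta\to0$, may also depend on $\e$. The number $\eta$ is specified at the end of the proof.

Since $D(T)>\theta$, there are arbitrarily small $\beta$ and $v,w\in W$ of norm at most $\beta$ with
\begin{equation}\label{viol}
\tfrac12\big[m(v+Tw)+m(v-Tw)\big]-m(w)\ge m(v)+\theta\beta^p.
\end{equation}
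We may assume that $\|v_n\|\le\beta$ and that $v_n\to0$ weakly in the ordinary sense. Put $\gamma=\beta^{p+1}$. By convexity, \eqref{M} and \eqref{up},
\begin{equation}\label{cvx}
m(v+Th)\le c\,m(Th/c)+(1-c)\,m\big(v/(1-c)\big)\le c\,m(h)+C_0\beta^p\qquad(h\in W).
\end{equation}

\noindent\textbf{Step 1: The perturbation.}
For $h\in X$ let
\[
F_n(h)=\|y+v_n+Th\|-\|x+h\|.
\]
There are a closed finite codimensional subspace $Z\subset\ker x^*$ with $\|K_0|_Z\|\le\eta$, and an index $n_0$, with the following property. For $n\ge n_0$ and $h\in Q:=L\beta B_Z$,
\begin{gather}
\|h\|^p/A-\gamma\le\|x+h\|-1\le A\|h\|^p+\gamma,\label{a}\\
-A\|h\|^p-\gamma\le F_n(h)\le C_0\beta^p+\gamma,\label{b}
\end{gather}
and some $f\in B_{X^*}$ satisfies
\begin{equation}\label{c}
\|f-y^*\|\le C\beta^{p-1},\qquad \re f(y+v_n+Th)\ge\|y+v_n+Th\|-\gamma.
\end{equation}
Indeed, let $Z_j$ be the common kernel of $x^*$ and the first $j$ terms of a dense sequence in $X^*$. Then $\|K_0|_{Z_j}\|\to0$. Counterexamples $n_j\ge j$, $h_j\in Z_j$ for all large $j$ would give elements $(v_{n_j})$ and $(h_j)$ of $W$ contradicting \eqref{low}, \eqref{cvx} or Lemma~\ref{fun}.

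Let $\Lambda_n$ be the value at $0$ of the concave envelope of $F_n$ on $Q$. That is,
\[
\Lambda_n=\sup\Big\{\sum a_iF_n(h_i):\ h_i\in Q,\ a_i\ge0,\ \sum a_i=1,\ \sum a_ih_i=0\Big\},
\]
where the sums are finite. The envelope is bounded and concave, so it has a supergradient at $0$. Thus there is $\phi_n\in Z^*$ with $F_n+\re\phi_n\le\Lambda_n$ on $Q$. Using \eqref{b} for $\|h\|\le\beta$, we get $\|\phi_n\|\le\frac12C_1\beta^{p-1}$.

Extend $\phi_n$ to $X$ with the same norm, and subtract the weak limit of the extensions. This gives $\psi\in W_*$ with $\|\psi_n\|\le C_1\beta^{p-1}$. Put $\Lambda=\lim\Lambda_n$. Every $h\in W$ with $\|h\|\le L\beta$ is represented by a sequence in $Q$, so
\begin{equation}\label{sup}
m(v+Th)-m(h)+\re\langle\psi,h\rangle\le\Lambda\qquad(\|h\|\le L\beta).
\end{equation}
Averaging over $h=\pm w$ and using \eqref{viol} and \eqref{b}, we obtain
\begin{equation}\label{Lam}
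m(v)+\theta\beta^p\le\Lambda\le C\beta^p.
\end{equation}
Define
\begin{equation}\label{Tn}
T_n=T+x^*\otimes v_n+\psi_n\otimes y,\qquad \nu=\lim\|T_n\|.
\end{equation}
Then $\|T_n-T\|\le\beta+C_1\beta^{p-1}$ and $\nu\ge\|y+v\|\ge1$.

\medskip\noindent\textbf{Step 2: $\nu\le1+\Lambda+o(\beta^p)$.}
Choose unit vectors $z_n$ with $\lim\|T_nz_n\|=\nu$, and write $(z_n)=z+h$. Put $a=\|z\|$, $\xi=x^*(z)$ and $t=\langle\psi,h\rangle$. After a rotation, $0\le\xi\le a$. We have
\[
(T_nz_n)=(1-\e)Uz+(\e\xi+t)y+\xi v+Th.
\]
Hence \eqref{M} gives $\nu\le G(\xi)$, where
\[
G(s)=\big\|\big((1-\e)a+|\e s+t|\big)y+sv+Th\big\|.
\]
The function $(r,k)\mapsto\|ry+k\|$ is convex, and non-decreasing in $r\ge0$. So $G$ is convex and $\nu\le\max\{G(a),G(-a)\}$. Replacing $h$ by $-h$ interchanges these two values. We may therefore assume that
\[
\nu\le G(a),\qquad\|ax+h\|=1.
\]
By \eqref{att}, $1\le G(a)\le(1-c)a+c+\beta+C_1\beta^{p-1}$. Thus $a\to1$ as $\beta\to0$.

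Put $g=h/a$, $\tau=\langle\psi,g\rangle$ and $\rho=1-\e+|\e+\tau|$. Since $m(g)=1/a-1$, \eqref{low} and convexity give $\|g\|\le1$ for small $\beta$. Dividing $\nu\le G(a)$ by $a$, we get
\begin{equation}\label{nu}
\nu\,(1+m(g))\le\|\rho y+v+Tg\|.
\end{equation}
As $|\rho-1|\le|\tau|\le C_1\beta^{p-1}\|g\|$, it follows from \eqref{nu} and \eqref{cvx} that
\[
(1-c)\,m(g)\le C_0\beta^p+C_1\beta^{p-1}\|g\|.
\]
By \eqref{low} and \eqref{L}, $\|g\|\le L\beta$. Consequently $|\tau|\le C\beta^p$ and $\rho=1+\re\tau+o(\beta^p)$. With $k=v+Tg$, \eqref{sup} now yields
\begin{align*}
\|\rho y+k\|&=\rho+\rho\,m(k/\rho)\le\rho+\rho\,m(k)+|\rho-1|\|k\|\\
&=1+m(k)+\re\tau+o(\beta^p)\le1+m(g)+\Lambda+o(\beta^p).
\end{align*}
Together with \eqref{nu}, this completes Step~2.

\medskip\noindent\textbf{Step 3: The contradiction.}
By Step~2 and \eqref{Lam}, we can fix $n\ge n_0$ such that $|\psi_n(x)|\le\gamma$ and
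\[
\|T_n\|\le1+\Lambda_n+o(\beta^p),\qquad \Lambda_n\ge\|y+v_n\|-1+\theta\beta^p-\gamma.
\]
Choose points $h_i\in Q$ and convex weights, with average denoted by $\E$, such that $\E h_i=0$ and $\E F_n(h_i)\ge\Lambda_n-\gamma$. Choose $f_i$ for $h_i$ as in \eqref{c}. Put $M=\E\|x+h_i\|-1$. Then $0\le M\le C\beta^p$ and
\begin{equation}\label{ave}
\E\re f_i(y+v_n+Th_i)\ge1+M+\Lambda_n-2\gamma.
\end{equation}
Since $\E y^*(Th_i)=0$, the left side is at most $\|y+v_n\|+C\beta^{p-1}\E\|h_i\|$. So $\E\|h_i\|\ge\theta\beta/C$ for small $\beta$. By \eqref{a} and Jensen's inequality,
\begin{equation}\label{Mlow}
M\ge\kappa\beta^p,
\end{equation}
where $\kappa>0$ depends only on $X$, $c$ and $\theta$.

Next, $T_n(x+h_i)=y+v_n+Th_i+\psi_n(x+h_i)y$, and
\[
\big|\E\,\psi_n(h_i)f_i(y)\big|=\big|\E\,\psi_n(h_i)(f_i-y^*)(y)\big|\le C\beta^{2p-1}.
\]
Hence \eqref{ave} gives
\[
\E\re f_i\big(T_n(x+h_i)\big)\ge1+M+\Lambda_n-o(\beta^p)\ge\|T_n\|(1+M)-o(\beta^p).
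\]
Suppose that $K\in B_{\B(X)}$ satisfies \eqref{cone} for $S=T_n$. Then
\[
\E\re f_i\big(K(x+h_i)\big)\ge1+M-o(\beta^p)/\lambda.
\]
On the other hand, $\|K|_Z\|\le2\eta$ and $\E h_i=0$, so
\[
\E\re f_i\big(K(x+h_i)\big)=\E\re f_i(Kx)+\E\re(f_i-y^*)(Kh_i)\le1+C\eta\beta^p.
\]
With this last constant $C$, take $\eta=\kappa/(2C)$. For small $\beta$, the two estimates contradict \eqref{Mlow}. Thus $T_n\notin\A(K_0,\eta,\lambda)$.
\end{proof}

\begin{lem}\label{baire}
Let $X$ have exponent $p$, and let $\mathcal O$ be an open subset of $\B(X)$ or of a coset of $\K(X)$. Suppose there are $0<c<1$ and $\theta>0$ such that $0<\|S\|_e\le c\|S\|$ and $D(S/\|S\|)>\theta$ for all $S\in\mathcal O$. Then the operators which split form a meagre subset of $\mathcal O$.
\end{lem}
\begin{proof}
By \eqref{att}, every $S\in\mathcal O$ attains its norm. So positive multiples of peaked operators are dense in $\mathcal O$. With $\eta$ from Lemma~\ref{key}, each closed cone $\A(K_0,\eta,\lambda)$ is therefore nowhere dense in $\mathcal O$. Countably many of these cones cover the operators which split.
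\end{proof}

We shall also use an elementary fact. If $b\ge0$ is convex on $\mathbb R$, $b(0)=0$, and $s=\beta/N$, then
\begin{equation}\label{tel}
\max_{0\le k<N}\big[b(ks+s)+b(ks-s)-2b(ks)\big]\ge b(\beta)/N^2.
\end{equation}
Indeed, the $N$ brackets add up to $b(\beta)-b(\beta-s)+b(-s)\ge b(\beta)/N$.

We can now prove the main theorem.

\begin{thm}\label{main}
Let $1<p<\infty$, $p\ne2$. Let $X$ be isomorphic to a subspace of an $\ell_p$-sum of finite dimensional spaces, and let $\K(X)$ be an $M$-ideal in $\B(X)$. Let $\mathcal Y$ be either $\B(X)$ or a coset $T_0+\K(X)$ with $T_0$ non-compact. Then the operators having a best approximation from $B_{\K(X)}$ form a meagre subset of
\[
\{T\in\mathcal Y:\ \|T\|>1+\|T\|_e\}.
\]
There is also an operator with $\|T\|=1+\|T\|_e$ which has no best approximation. In particular, $\K(X)$ is not ball proximinal, and the condition in Theorem~\ref{gen}(2) is optimal.
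\end{thm}
\begin{proof}
By Lemma~\ref{exp}, $X$ has exponent $p$, and so $X^*$ has exponent $p'$. Passing to adjoints, we may assume that $p>2$.

Let $\|T\|=1$ and $\|T\|_e\ge r>0$. With $K_n$ as in (K1), choose unit vectors $z_n$ with $\|T(I-K_n)z_n\|\ge r-1/n$. Then $h=((I-K_n)z_n)$ belongs to $W$, $\|h\|\le1$ and $\|Th\|\ge r$. Apply \eqref{tel} to $b(t)=m(tTh)$, and take $v=ksTh$ and $w=sh$ in the definition of $D$. By \eqref{low} and \eqref{up},
\[
D(T)\ge\frac{r^p}{2AN^2}-\frac A{N^p}.
\]
Since $p>2$, this is positive for a suitable $N$ depending only on $X$ and $r$.

Thus Lemma~\ref{baire} applies to each set $\{S\in\mathcal Y:r\|S\|<\|S\|_e<(1-r)\|S\|\}$. As $\K(X)$ is nowhere dense in $\B(X)$, the operators which split are meagre in $\{S\in\mathcal Y:\|S\|>\|S\|_e\}$. Theorem~\ref{gen}(3) gives the first assertion. By Baire's theorem, some $S$ in this last set does not split. Then $T=S/(\|S\|-\|S\|_e)$ proves the second assertion.
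\end{proof}

\begin{cor}
For $1\le p<\infty$, $\K(\ell_p)$ is ball proximinal in $\B(\ell_p)$ if and only if $p=1$ or $p=2$. For every other such $p$, $\K(\ell_p)$ is an $M$-embedded space which is not ball proximinal in its bidual.
\end{cor}
\begin{proof}
The positive cases are \cite[Theorem~2.1 and Example~3.8]{JS}. For $1<p<\infty$, $\K(\ell_p)$ is an $M$-ideal in its bidual $\B(\ell_p)$ \cite[Chapter~VI]{HWW}, so Theorem~\ref{main} applies when $p\neq2$.
\end{proof}

We turn to $p=2$. Recall that $X$ is \emph{asymptotically Hilbertian} if there is a constant $C$ with the following property. For every $k$, some closed finite codimensional subspace of $X$ has all its $k$-dimensional subspaces $C$-isomorphic to $\ell_2^k$.

\begin{thm}\label{two}
If $X$ has exponent $2$ and $\K(X)$ is ball proximinal, then $D(\frac12I)=0$ and $X$ is asymptotically Hilbertian.
\end{thm}
\begin{proof}
By convexity, $D(cI)$ is non-decreasing in $c\ge0$. If $D(\frac12I)>0$, Lemma~\ref{baire} applies to the non-empty set
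\[
\mathcal O=\{S\in I+\K(X):\tfrac32<\|S\|<2\}.
\]
This contradicts Theorem~\ref{gen}(4). So $D(\frac12I)=0$.

Let $h^1,\dots,h^k\in W$, and let $\sigma_i$ be independent random signs. Averaging over one sign at a time gives
\[
\E\,m\Big(\frac\beta2\sum\sigma_ih^i\Big)\le\sum m(\beta h^i)+o(\beta^2).
\]
By \eqref{low} and \eqref{up}, $\E\|\sum\sigma_ih^i\|^2\le4A^2\sum\|h^i\|^2$. Thus $W$ has type $2$, and by duality so does $W_*$.

By \eqref{M} in $X^*$, subtracting the weak limit from a sequence of functionals does not increase its norm. Hence $W_*$ norms $W$, and $W$ has cotype $2$. By Kwapie\'n's theorem \cite{Kw}, there is $C$ such that all finite dimensional subspaces of $W$ are $C$-isomorphic to Hilbert spaces.

Let $Z_j$ be the common kernel of the first $j$ terms of a dense sequence in $X^*$. Suppose that, for some $k$, every $Z_j$ contains a $k$-dimensional subspace at Banach--Mazur distance more than $2C$ from $\ell_2^k$. Auerbach bases of these subspaces then span a subspace of $W$ at distance at least $2C$ from $\ell_2^k$, a contradiction.
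\end{proof}

\begin{eg}
The space $X=(\sum_n\ell_1^2)_{\ell_2}$ is isomorphic to $\ell_2$, and $\K(X)$ is an $M$-ideal which is not ball proximinal.
\end{eg}
\begin{proof}
The $M$-ideal property follows from (K1), and $m(h)=(1+\|h\|^2)^{1/2}-1$. Let $v_n$ and $w_n$ be $\beta$ times the two basis vectors of the $n$-th summand. Then $\|v\pm\frac12w\|=\frac32\beta$, so $D(\frac12I)\ge\frac18$.
\end{proof}

Under mild regularity of the norm, no assumption on the exponent is needed.

\begin{thm}\label{smooth}
Let $X$ be a real separable reflexive space which is smooth and strictly convex. If $\K(X)$ is a ball proximinal $M$-ideal in $\B(X)$, then $X$ has exponent $2$, and hence is asymptotically Hilbertian.
\end{thm}
\begin{proof}
The hypotheses pass to $X^*$, so it suffices to prove the first inequality in \eqref{low} with $p=2$.

By (K3), $X$ and $X^*$ have the Kadec--Klee property. A diagonal argument then shows that $\|h\|\to0$ as $m(h)\to0$, and likewise for $m_*$. Lemma~\ref{fun} now gives $m(k)=o(\|k\|)$. By convexity, the Lipschitz constant of $m$ on $rB_W$ tends to $0$ with $r$.

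Every operator in the set $\mathcal O$ from the proof of Theorem~\ref{two} splits. By Baire's theorem, some cone $\A=\A(K_0,\frac14,\lambda)$ contains a non-empty open subset of $\mathcal O$. So there is a peaked $T\in cI+\K(X)$, with $\frac12<c<\frac23$, all of whose small compact perturbations lie in $\A$. Let $y^*$ be the norming functional of $y$. By smoothness, $T^*y^*=x^*$.

For $v\in W$ and $\psi\in W_*$ with terms of norm at most $\beta$, define $T_n$ and $\nu$ by \eqref{Tn}. Let $\Sigma_n$ be the set of unit vectors $z$ with $\|T_nz\|=\|T_n\|$ and $x^*(z)\ge0$.

\medskip\noindent\textbf{Step 1: If $\beta$ is small, then $\lim\operatorname{diam}\Sigma_n=0$.}
Take $z_n\in\Sigma_n$, and define $z,h,a,\xi,t,G$ as in Step~2 of Lemma~\ref{key}. By \eqref{att},
\[
1\le\nu\le(1-c)(1-\e+\e\xi)+c+2\beta.
\]
Also $m(h)\le1-a$. So $\xi,a\to1$ and $\|h\|\to0$, uniformly as $\beta\to0$.

For $r$ near $1$ and small $k\in W$, the convex function $r\mapsto\|ry+k\|$ has slope at least $\frac12$. Hence $G$ is strictly increasing on $[\xi,a]$ for small $\beta$. But $\nu\le G(\xi)$ and $G(a)=\lim\|T_n(ax+h_n)\|\le\nu$. Therefore $\xi=a$, and $z=ax$ by strict convexity.

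Let $a'x+h'$ arise from a second choice $z_n'\in\Sigma_n$. We have $\|ax+h\|=\|a'x+h'\|=1$. The slope bound and the small Lipschitz constant of $m$ give $|a-a'|\le\frac1{20}\|h-h'\|$.

Let $H_n\in B_{\B(X)}$ play the role of $K$ in \eqref{cone} for $S=T_n$. By strict convexity, $H_n-T_n/\|T_n\|$ vanishes at $z_n$ and $z_n'$. Applying it to $z_n-z_n'$ gives
\[
\big(c/\nu-\tfrac14\big)\|h-h'\|\le2|a-a'|\le\tfrac1{10}\|h-h'\|.
\]
For small $\beta$ this forces $h=h'$ and $a=a'$. We fix such a $\beta\le\frac14$.

\medskip\noindent\textbf{Step 2: A minimal perturbation.}
Let $u\in W$ be a sequence of unit vectors, and put $b(s)=m(su)$. Passing to a subsequence, we may assume that $u_n\to0$ weakly and that the limits defining $b$ are ordinary limits. Let $v=\sigma u$ with $0\le\sigma\le\beta_0$, where $\beta_0\leq\beta$ is chosen below.

Take increasing finite dimensional subspaces $E_n\ni x$ with dense union. By \eqref{M} and compactness, after passing to a further subsequence of $u$,
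\begin{equation}\label{En}
\|Te+x^*(e)v_n\|\le\|y+v\|+1/n\qquad(e\in B_{E_n}).
\end{equation}
Choose $\psi_n\in E_n^\perp$ to minimize $\|T_n\|$. Applying $T_n^*$ to $y^*$ shows that $\|x^*+\psi_n\|\le1+2\sigma$. Thus $\psi\in W_*$ and $m_*(\psi)\le2\beta_0$. For a suitable $\beta_0>0$ independent of $u$, we get $\|\psi\|<\beta$, so Step~1 applies.

Let $z_n\in\Sigma_n$, and suppose that $\lim d(z_n,E_n)>0$. Choose unit functionals $\phi_n\in E_n^\perp$ with $\phi_n(z_n)=-d(z_n,E_n)$. For most $n$, Step~1 shows that $\phi_n<0$ on $\Sigma_n$, and its proof shows that $T_n\Sigma_n$ is close to $y$. So $\phi_n(z)f(y)<0$ whenever $z,f$ have norm one and $f(T_nz)=\|T_n\|$.

By \eqref{att} and the Kadec--Klee property, every maximizing sequence of $T_n$ has a norm convergent subsequence. It follows that $\|T_n+\delta\phi_n\otimes y\|<\|T_n\|$ for small $\delta>0$, contradicting minimality. Hence $\lim d(z_n,E_n)=0$, and \eqref{En} gives $\nu\le1+b(\sigma)$.

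\medskip\noindent\textbf{Step 3: The quadratic estimate.}
Let $0<s\le1$ and $t=s\langle\psi,u\rangle$, so that $|t|\le\beta s$. Applying $T_n$ to $x\pm su_n$, we obtain
\[
(1\pm t)\Big(1+b\Big(\sigma\pm\frac k{1\pm t}\Big)\Big)\le(1+b(\sigma))(1+b(s)),\qquad k=cs-t\sigma.
\]
Add these two inequalities, and subtract from $b$ a supporting line at $\sigma$. Since $1\pm t\ge\frac12$ and $k/(1\pm t)\ge s/4$, the result is
\[
b(\sigma+s/4)+b(\sigma-s/4)-2b(\sigma)\le8b(s)\qquad(0\le\sigma\le\beta_0).
\]
By \eqref{tel}, $b(\beta_0)\le8N^2b(4\beta_0/N)$ for every $N\ge1$. Finally, $b(\beta_0)$ has a positive lower bound independent of $u$. Therefore $b(s)\ge s^2/A$ on $[0,1]$, with $A$ independent of $u$.
\end{proof}

\begin{rmk}
These results stop short of a classification of all spaces for which $\K(X)$ is a ball proximinal $M$-ideal. We do not know whether every reflexive space with this property is isomorphic to a Hilbert space. Nor do we know whether Theorem~\ref{smooth} holds for complex spaces, or without smoothness and strict convexity.
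\end{rmk}

\end{document}
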